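\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Syn}{Syn}
\newcommand{\hSyn}{\widehat{\Syn}}

\title{Synthetic spectra are often, but not always, cellular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The category $\Syn_E$ of synthetic spectra is generated by the bigraded spheres if $E$ is bounded below, if $E_*$ is reduced and Noetherian, and in several other nonconnective cases. It is not generated by them in general. We give counterexamples at every prime, including $KU/32$ and an $\mb E_\infty$-ring.
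\end{abstract}

\section{Introduction}

Let $E$ be a homotopy commutative ring spectrum of Adams type. Pstr{\k a}gowski's category $\Syn_E$ \cite{pst} is called \emph{cellular} if the bigraded spheres $S^{i,j}$ generate it under homotopy colimits. Lawson proved that this holds when $E$ is connective \cite{lawson}. Our first result extends his theorem.

\begin{thm}
  \label{thm:yes}
  The category $\Syn_E$ is cellular in each of the following cases.
  \begin{enumerate}
  \item $E$ is bounded below or, more generally, no maximal ideal of $E_*$ generates the unit ideal of $H_*(E;\mb Z)$.
  \item $E_*$ is Noetherian and reduced.
  \item $E_*$ is Noetherian, $E$ is complex orientable, and either $E$ is an $\mb E_\infty$-ring or $E_0$ has no nonzero idempotent of finite additive order.
  \item $E$ is Landweber exact, or $E = KO$.
  \end{enumerate}
\end{thm}

One would like to remove the hypotheses altogether, and whether this is possible is left open in \cite{bvn}. Our second result is that it is not, even for the category $\hSyn_E$ of hypercomplete synthetic spectra.

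\begin{thm}
  \label{thm:no}
  There are homotopy commutative ring spectra $E$ of Adams type for which $\Syn_E$ is not cellular.
  \begin{enumerate}
  \item The spectrum $E = KU/2^k$ is an example for every $k \geq 5$.
  \item At every prime $p$ there is an $E(1)$-local example for which $\hSyn_E$ is not cellular either. At $p = 2$ it can be chosen to be an $\mb E_\infty$-ring.
  \end{enumerate}
\end{thm}

The spectrum $KU/2^k$ is complex orientable, has Noetherian coefficients, and is an $\mb E_n$-ring once $k \geq \frac32(n+1)$ \cite[1.2]{burklund}. Thus in Theorem~\ref{thm:yes} we can neither omit ``reduced'' from (2), nor replace $\mb E_\infty$ by any $\mb E_n$ in (3). We do not claim that the list in that theorem is exhaustive.

Cellularity was first proved for $MU$ in \cite[6.2]{pst}. The case of Morava $E$-theory is the main theorem of Barkan--van Nigtevecht \cite{bvn}; see also Remark~\ref{rmk:bvn}. For theories Landweber exact over $BP$, the corresponding statement about comodules is due to Hovey \cite[\S6]{hovey}, so the first half of (4) is close to known results.

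We begin by translating the problem into one about comodules. For (1) we adapt Lawson's filtration by Moore spectra. For the other cases we use resolutions in the manner of Adams \cite[III.13]{adams} and Conner--Smith \cite{cs}, together with a comparison of ranks at different heights. The counterexamples are built from three familiar objects: a cohomologically trivial cyclic $C_2$-module, the exotic invertible spectrum of Hopkins--Mahowald--Sadofsky \cite{hms}, and the non-affine quotient $SL_2/\mb G_a$.

A ring or module spectrum is one up to homotopy unless we specify more structure. A finite spectrum $X$ is \emph{$E$-projective} if $E_*X$ is projective over $E_*$. The Adams-type condition says that $E$ is a filtered colimit of such spectra or, equivalently, that every map from a finite spectrum to $E$ factors through one. Ideals, modules and localizations are graded. We often use the K\"unneth isomorphism
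\begin{equation}
  \label{eq:kunneth}
  N_* \otimes_{R_*} R_*Z \cong N_*Z,
\end{equation}
valid for a right module $N$ over a ring spectrum $R$ whenever $R_*Z$ is projective.

\section{Cellular comodules}

Let $\mc D$ be the derived category of $E_*E$-comodules. We call a comodule \emph{cellular} if it lies in the thick subcategory of $\mc D$ generated by the shifts of $E_*$. Cellular comodules are closed under retracts and satisfy two-out-of-three in short exact sequences.

We need three facts from \cite[\S4]{pst}. The objects $\nu X$, for $X$ finite and $E$-projective, are compact generators of $\Syn_E$. The $\tau$-invertible objects form a copy of the category of spectra, in which $\tau^{-1}S^{i,j}$ is $S^i$. Finally, $C\tau \otimes \nu X$ is hypercomplete, and there is an equivalence from hypercomplete $C\tau$-modules to $\mc D$ which carries it to $E_*X$.

\begin{prop}
  \label{prop:reduction}
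  The category $\Syn_E$ is cellular if and only if $E_*X$ is cellular for every finite $E$-projective $X$. The category $\hSyn_E$ is cellular if and only if every such $E_*X$ lies in the localizing subcategory of $\mc D$ generated by the shifts of $E_*$.
\end{prop}

\begin{proof}
  If $\Syn_E$ is cellular, then by compactness $\nu X$ is in the thick subcategory generated by the spheres. Both ``only if'' statements therefore follow by applying the colimit-preserving functors $\Syn_E \to \hSyn_E \to \mc D$.

  For the converses, it suffices to show that an object $Y$ with $\pi_{*,*}Y = 0$ is zero. In the first case, each $C\tau \otimes \nu X$ is in the thick subcategory generated by the $C\tau \otimes S^{i,j}$, and so $\map(C\tau \otimes \nu X, Y) = 0$. As $C\tau$ is self-dual up to a shift, $C\tau \otimes Y = 0$. In the second case we reach the same conclusion from
  \[
    \map(\nu X, C\tau \otimes Y) \simeq \map_{\mc D}(E_*X, C\tau \otimes Y) = 0.
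  \]
  Thus $Y$ is $\tau$-invertible, and it corresponds to a spectrum with trivial homotopy groups.
\end{proof}

\begin{lem}
  \label{lem:split}
  Let $X$ be finite and $E$-projective. Then $E$ is a finite product of Adams-type ring spectra $E' = E[e^{-1}]$, with $e$ idempotent, such that each $E'_*X$ has constant rank, and either $E'_* \otimes \mb Q \neq 0$ or some prime number is nilpotent in $E'_0$. If each $E'_*X$ is a cellular $E'_*E'$-comodule, then $E_*X$ is cellular.
\end{lem}

\begin{proof}
  Split $E_0$ according to the total rank of $E_*X$, and then split each torsion factor into its primary parts. The module $(E \wedge E)_*X$ is the base change of $E_*X$ along either unit $E_* \to E_*E$, so the two units agree on the resulting idempotents. Hence the Hopf algebroid $(E_*,E_*E)$ and its category of comodules split as the corresponding products. Each $E'$ is of Adams type, since it is a retract of $E$ and $E$-projective spectra are $E'$-projective.
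\end{proof}

\section{Ordinary homology}

In this section we write $H_*$ for the $E_*$-algebra $H_*(E;\mb Z)$.

\begin{prop}
  \label{prop:ordinary}
  Suppose that $\mf m H_* \neq H_*$ for every maximal ideal $\mf m$ of $E_*$. Then $E_*X$ is cellular for every finite $E$-projective $X$.
\end{prop}

\begin{proof}
  The hypothesis implies that $H_* \otimes_{E_*} M \neq 0$ for every nonzero finitely generated module $M$. It follows that a map of finite $E$-projectives is split injective on $E$-homology if it becomes a split injection of $H\mb Z$-modules after smashing with $H\mb Z$: take $M$ to be the cokernel of the dual map and use \eqref{eq:kunneth}.

  We induct on the number of indecomposable summands of $H_*(X;\mb Z)$. After a shift, the lowest nonzero group is $H_0(X;\mb Z) = \pi_0X$. An indecomposable summand of it is carried by a map $Y \to X$, where $Y$ is $\mb S$ or $\mb S/m$, and this map splits after smashing with $H\mb Z$. It is enough to show that $E_*Y$ is projective and cellular. For then $E_*Y \to E_*X$ is split injective, and the inductive hypothesis applies to the cofiber.

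  Only $Y = \mb S/m$ needs an argument. Let $x \in E_0X$ be the class of the bottom cell of $Y$, and let $J \subset E_*$ be the ideal of values taken on $x$ by linear functionals. This is a subcomodule, being the image of $E_*DX \to E_*$, and $mJ = 0$. We claim that $J + mE_* = E_*$.

  If not, $J$ and $m$ map into a maximal ideal $\mf n$ of $H_*$. The module $N = \pi_*(H\mb Z \wedge E \wedge Y)$ is killed by $m$ and is a summand of the projective module $H_* \otimes_{E_*} E_*X$. Its localization $N_{\mf n}$ is therefore free, and it is nonzero because it contains $(H_*/m)_{\mf n}$. So $m = 0$ in $(H_*)_{\mf n}$. The cofiber sequence defining $\mb S/m$ now shows that $x$ is part of a basis of $N_{\mf n}$. Hence $J$ generates the unit ideal of $(H_*)_{\mf n}$, a contradiction.

  Consequently $E_* = J \oplus mE_*$ as comodules, with $m$ acting by zero on the first summand and invertibly on the second. Thus $J$ is projective and cellular, and $E_*Y$ is an extension of a shift of $J$ by $J$.
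\end{proof}

\begin{prop}
  \label{prop:bounded}
  If $E$ is bounded below, then $\mf m H_* \neq H_*$ for every maximal ideal $\mf m$ of $E_*$.
\end{prop}

\begin{proof}
  Suppose that $1 = \sum x_iy_i$ with $x_i \in \mf m$ and $y_i \in H_*$. A term with $|x_i| \neq 0$ has a factor of negative degree, and so it is nilpotent. Hence $\mf m \cap E_0$ generates the unit ideal of $H_0$. We rule this out by showing that every prime of $E_0$ is the preimage of a prime of $H_0$.

  The commutative rings $A_n = \pi_0(\tau_{\leq n}\mb S \wedge E)$ satisfy $A_0 = H_0$, and $A_n = E_0$ for large $n$. For $n > 0$ the map $\tau_{\leq n}\mb S \to \tau_{\leq n-1}\mb S$ is a square-zero extension by $\Sigma^nH(\pi_n\mb S)$ \cite[7.4.1.28]{lurie}. Therefore the kernel of $A_n \to A_{n-1}$ has square zero, and its image is the kernel of a derivation from $A_{n-1}$ to a module killed by the order $N$ of $\pi_n\mb S$. The image thus contains all $N$th powers, and the lying-over theorem applies to each map $A_n \to A_{n-1}$.
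\end{proof}

\section{Resolutions}

At a prime $p$, write $v_0 = p$ and $I_n = (v_0,\dots,v_{n-1}) \subset BP_*$. We use the spectra $P(n)$ of \cite{jw}, with $P(0) = BP$ and $P(n)_* = BP_*/I_n$. They have associative $BP$-bilinear products \cite{strickland}, their colimit is $H\mb F_p$, and there are $BP$-linear cofiber sequences
\begin{equation}
  \label{eq:pn}
  \Sigma^{|v_n|}P(n) \xrightarrow{v_n} P(n) \to P(n+1).
\end{equation}
Suppose that $F$ is a $p$-local complex oriented ring spectrum and that $I_m$ maps to zero in $F_*BP$. Then for $n < m$ these sequences are short exact on $F$-homology, and so $F_*P(m)$ is free over $F_*$. In particular, since $I_m$ is invariant, $P(m)_*P(m)$ is free over $P(m)_*$.

\begin{prop}
  \label{prop:resolution}
  Let $R$ be $MU$, or $P(m)$ with $m \geq 1$, and suppose that $E_*R$ is a nonzero free $E_*$-module. If $X$ is finite and
  \[
    \Tor_s^{R_*}(E_*R, R_*X) = 0 \quad\text{for } s > 0,
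  \]
  then $E_*X$ is cellular.
\end{prop}

\begin{proof}
  When $R = P(m)$ the spectrum $E$ is $p$-local, and we work with $p$-local cell complexes. Since $E_*R$ is free and nonzero, a map is injective on $E$-homology if and only if it is injective on $(E \wedge R)$-homology.

  Suppose first that $Z$ is bounded below and of finite type, with $R_*Z$ projective. By \eqref{eq:kunneth}, $H_*(Z;R_0)$ is free over $R_0$ and $R_*Z$ maps onto it. Choose a cell structure on $Z$ with one cell for each basis element. Every cell is a permanent cycle in the Atiyah--Hirzebruch spectral sequence. Hence the skeleta have free $R$-homology, and their inclusions are split injective on $R$-homology. By \eqref{eq:kunneth} these inclusions are injective on $(E \wedge R)$-homology, and therefore on $E$-homology. If $Z$ is finite, this shows that $E_*Z$ is cellular.

  Taking $Z = R$, we also find that $R$ has finite skeleta $R^{(i)}$ with free $R$-homology. Any class in $R_tX$ is represented by a map $S^t \to R^{(i)} \wedge X$, and it lies in the image of the adjoint $\Sigma^tDR^{(i)} \to X$. The module $R_*X$ is finitely presented over a polynomial ring over $\mb Z$ or $\mb F_p$. It therefore has finite projective dimension, and there is a cofiber sequence $Y \to Z \to X$ of finite spectra, short exact on $R$-homology, with $R_*Z$ free.

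  We prove by induction on the projective dimension of $R_*X$ that $E_*X$ is cellular and that
  \[
    E_*R \otimes_{R_*} R_*X \to (E \wedge R)_*X
  \]
  is an isomorphism. We have dealt with dimension zero. In positive dimension, both claims hold for $Y$ and $Z$ by induction. The vanishing of $\Tor_1$ then makes $Y \to Z$ injective on $(E \wedge R)$-homology. This gives the isomorphism for $X$, as well as an exact sequence $0 \to E_*Y \to E_*Z \to E_*X \to 0$.
\end{proof}

\begin{cor}
  \label{cor:landweber}
  If $E$ is Landweber exact, then $E_*X$ is cellular for every finite $X$.
\end{cor}

\begin{proof}
  The module $E_*MU$ is free over $E_*$ and flat over $MU_*$.
\end{proof}

\begin{prop}
  \label{prop:ko}
  If $X$ is finite and $KO$-projective, then $KO_*X$ is cellular.
\end{prop}

\begin{proof}
  Since $KO_{4i-1} = 0$, a finite complex with cells in dimensions divisible by $4$ has free and cellular $KO$-homology, which vanishes in degrees $4i-1$. The spectrum $KO$ is a filtered colimit of such complexes, namely of desuspended skeleta of $BSp$. Mapping their duals to $X$ as above, and repeating twice with the fiber, we obtain an exact sequence
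  \[
    0 \to KO_*X' \to KO_*Z_2 \to KO_*Z_1 \to KO_*Z_0 \to KO_*X \to 0
  \]
  in which the $KO_*Z_i$ are cellular and $X'$ is finite and $KO$-projective. Its class lies in $\Ext^3_{KO_*KO}(KO_*,V)$, where $V = KO_*(DX \wedge X')$. If this group is zero, then $KO_*X$ is a retract in $\mc D$ of the complex $KO_*Z_\bullet$, and we are done.

  The vanishing can be checked at each prime $p$. By \cite[\S4]{bousfield79}, for suitable $r$ the fiber of $\psi^r - 1$ on $KO_{(p)}$ is an extension of $\Sigma^{-1}H\mb Q$ by the $KO_{(p)}$-local sphere. The unit $KO_* \to KO_*KO$ is injective and $KO_{4i-1}KO = 0$, so on homology we get an exact sequence
  \[
    0 \to (KO_*)_{(p)} \to KO_*KO_{(p)} \to KO_*KO_{(p)} \to KO_*H\mb Q \to 0.
  \]
  As $H\mb Q$ is a retract of $KO \wedge H\mb Q$, tensoring with $V$ gives a resolution of $V_{(p)}$ of length two by retracts of extended comodules.
\end{proof}

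\section{Ranks}

For a finite spectrum $X$, let $r_n(X)$ be the rank of the finitely presented module $P(n)_*X$ over the domain $P(n)_*$. This module becomes free after inverting $v_n$ \cite[\S3]{jw}. For large $n$ it is already free, because the Atiyah--Hirzebruch spectral sequence collapses for degree reasons.

\begin{lem}
  \label{lem:free}
  Suppose that $m \leq n$ and $r_m(X) = r_n(X)$, and let $\mf q \supset I_n$ be a prime of $BP_*$. If the $P(n)_*$-module $P(n)_*X$ is free at $\mf q$, then so is the $P(m)_*$-module $P(m)_*X$.
\end{lem}

\begin{proof}
  For $m \leq j < n$, let $M = P(j)_*X$ and let $T \subset M$ be its $v_j$-power torsion. The module $T$ is finitely generated, because $M$ is extended from a Noetherian polynomial subring containing $v_j$. Up to a shift, \eqref{eq:pn} gives an exact sequence
  \[
    0 \to M/v_j \to P(j+1)_*X \to \ker(v_j\colon M \to M) \to 0.
  \]
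  At the prime $(v_j)$ the ring $P(j)_*$ becomes a graded discrete valuation ring, and we read off that $r_{j+1}(X) - r_j(X)$ is twice the number of cyclic summands of $T_{(v_j)}$. These differences sum to zero, so $T_{(v_j)} = 0$. Thus $T/v_j$ is a torsion $P(j+1)_*$-module.

  By descending induction, suppose that $P(j+1)_*X$ is free at $\mf q$. Since $v_j$ is injective on $M/T$, we have $T/v_j \subset M/v_j \subset P(j+1)_*X$. Hence $(T/v_j)_{\mf q} = 0$, and $T_{\mf q} = 0$ by Nakayama's lemma. Now $v_j$ is injective on the finitely presented module $M_{\mf q}$, and $M_{\mf q}/v_j$ is free over $(P(j+1)_*)_{\mf q}$. It follows that $M_{\mf q}$ is free.
\end{proof}

In the next two results, $E$ is complex orientable, $E_*$ is Noetherian, and $X$ is a finite spectrum with $E_*X$ projective of constant rank $r$. At a prime $p$ we write
\[
  \Gamma = E_*BP \cong (E_*)_{(p)}[t_1,t_2,\dots].
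\]
This is a coherent ring, and it is a $BP_*$-algebra through $BP \to E \wedge BP$.

\begin{lem}
  \label{lem:rank}
  Let $\mf p$ be a prime of $\Gamma$ containing $I_n$. Then $N = (E_*P(n))_{\mf p}$ is a nonzero finitely generated $\Gamma_{\mf p}$-module. If $P(n)_*X$ becomes free after inverting an element of $BP_*$ which is not in $\mf p$, then $r_n(X) = r$.
\end{lem}

\begin{proof}
  By \eqref{eq:pn} and coherence, each $E_*P(j)$ is finitely presented over $\Gamma$, and $(E_*P(j))/v_j$ embeds in $E_*P(j+1)$. The first claim follows by induction and Nakayama's lemma.

  For the second, we compute $E_*(P(n) \wedge X)_{\mf p}$ in two ways. By \eqref{eq:kunneth} it is $N \otimes_{E_*} E_*X$, a sum of $r$ shifts of $N$. On the other hand, a choice of basis gives a $BP$-linear map from a sum of $r_n(X)$ shifts of $P(n)$ to $P(n) \wedge X$ which is an equivalence after inverting the given element. So the same module is a sum of $r_n(X)$ shifts of $N$. Now count minimal generators.
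\end{proof}

\begin{prop}
  \label{prop:noetherian}
  The comodule $E_*X$ is cellular under any one of these assumptions:
  \begin{enumerate}
  \item $E_* \otimes \mb Q \neq 0$;
  \item $p$ is nilpotent in $E_0$ and, for some $m \geq 1$, we have $I_m\Gamma = 0$ while $v_m$ is not nilpotent in $\Gamma$;
  \item $p$ is nilpotent in $E_0$ and every $v_n$ is nilpotent in $\Gamma$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Suppose that $I_m\Gamma = 0$ and that $v_m$ is not nilpotent in $\Gamma$, where we allow $m = 0$. Applying Lemma~\ref{lem:rank} to a prime not containing $v_m$ gives $r_m(X) = r$. Now let $\mf p$ be any prime of $\Gamma$, with preimage $\mf q \subset BP_*$. Let $n \geq m$ be least with $v_n \notin \mf p$; if there is no such $n$, choose $n \geq m$ so that $P(n)_*X$ is free. Lemma~\ref{lem:rank} gives $r_n(X) = r$, and so $P(m)_*X$ is free at $\mf q$ by Lemma~\ref{lem:free}. The $\Gamma$-modules
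  \[
    \Tor_s^{P(m)_*}(E_*P(m), P(m)_*X), \qquad s > 0,
  \]
  therefore vanish at every prime $\mf p$, and hence are zero.

  In case (2), $E_*P(m)$ is free and Proposition~\ref{prop:resolution} applies. In case (1), the argument applies with $m = 0$ at every $p$. Since $MU_{(p)}$ is a free $BP$-module, the $p$-localization of $\Tor_s^{MU_*}(E_*MU,MU_*X)$ is a sum of shifts of $\Tor_s^{BP_*}(E_*BP,BP_*X)$. So Proposition~\ref{prop:resolution} applies with $R = MU$.

  In case (3), let $\mf m$ be a maximal ideal of $E_*$. The prime $\mf m\Gamma$ contains every $I_n$. By Lemma~\ref{lem:rank} and Nakayama's lemma, the unit of the ring $E_*P(n)$ does not lie in $\mf mE_*P(n)$. Passing to the colimit, $\mf m$ generates a proper ideal of $E_*H\mb F_p$, and hence of $E_*H\mb Z$. Now apply Proposition~\ref{prop:ordinary}.
\end{proof}

For reduced coefficient rings, an orientation is automatic.

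\begin{lem}
  \label{lem:orientable}
  If $E_*$ is reduced, then $E$ is complex orientable.
\end{lem}

\begin{proof}
  Suppose inductively that $\widetilde E_*\mb{CP}^n$ is free. The stable attaching map $S^{2n+1} \to \mb{CP}^n$ is zero in $MU$-homology, so some smash power of it is null \cite[Theorem 1]{dhs}. The coordinates of its class in $\widetilde E_*\mb{CP}^n$ are then nilpotent, and hence zero. Thus $\widetilde E_*\mb{CP}^{n+1}$ is free and $\widetilde E^*\mb{CP}^{n+1} \to \widetilde E^*\mb{CP}^n$ is onto. The generator of $\widetilde E^2\mb{CP}^1$ therefore extends over $\mb{CP}^\infty$.
\end{proof}

\section{$K$-theory with coefficients}
\label{sec:ku}

We now turn to counterexamples, which we detect with operations. A map $\theta\colon E \to E$ acts naturally on any comodule $M$, by composing the coaction $M \to E_*E \otimes_{E_*} M$ with the map $E_*E \to E_*$ induced by $\mu \circ (\theta \wedge 1)$. On $E_*X$ this is the usual action. Every comodule is a quotient of a sum of comodules $E_*X$ \cite[\S1.4]{hovey}. Hence composition and product formulas which hold for operations on $E$-homology hold on all comodules.

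\begin{prop}
  \label{prop:ku}
  Let $k \geq 3$, and suppose that $\mb S/2^k$ is given the structure of a homotopy commutative ring spectrum. Then $E = KU \wedge \mb S/2^k$ is of Adams type, and there is an $E$-projective complex $X$ with four cells such that $E_*X$ is not cellular.
\end{prop}

\begin{proof}
  Write $\Lambda = \mb Z/2^k$, so that $E_* = \Lambda[\beta^{\pm 1}]$. The spectrum $\mb S/2^k$ is $E$-projective, as is any finite $KU$-projective spectrum. Since $KU$ is of Adams type, so is $E$.

  The group $KU_0(D\mb{CP}^2) = \widetilde{KU}{}^0(\mb{CP}^2)$ has basis $\xi - 1$, $\xi^{-1} - 1$, where $\xi$ is the tautological line bundle. These two elements are exchanged by $\psi^{-1}$, and also by the self-map $c$ induced by complex conjugation on $\mb{CP}^2$. Put $u = 1 + 2^{k-1}$, and let $X$ be the cofiber of
  \[
    c - u \colon D\mb{CP}^2 \to D\mb{CP}^2.
  \]
  Then $KU_1X = 0$ and $KU_0X = \mb Z/(u^2-1)$, with $\psi^{-1}$ acting by $u$. As $u^2 - 1$ is an odd multiple of $2^k$, both $E_0X$ and $E_1X$ are isomorphic to $\Lambda$. So $E_*X$ is free of rank two.

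  Taking the degree-zero part of a comodule, with its action of $\psi^{-1} \wedge 1$, defines an exact functor $\mc D \to \mc D(\Lambda[C_2])$. Write $\Lambda_w$ for $\Lambda$ with the generator of $C_2$ acting by $w$. The functor takes $E_*X$ to $\Lambda_u$, and it takes each shift of $E_*$ to $\Lambda_1$, $\Lambda_{-1}$ or $0$.

  If $w = \pm u$, then up to units the elements $w - 1$ and $w + 1$ of $\Lambda$ are $2$ and $2^{k-1}$, in some order. The periodic complex computing $H^*(C_2;\Lambda_w)$ is thus exact in positive degrees, and
  \[
    \Ext^s_{\Lambda[C_2]}(\Lambda_{\pm 1},\Lambda_u) = H^s(C_2;\Lambda_{\pm u}) = 0 \quad\text{for } s > 0.
  \]
  Every $M$ in the thick subcategory generated by $\Lambda_1$ and $\Lambda_{-1}$ therefore has $\Ext^s(M,\Lambda_u) = 0$ for large $s$. But
  \[
    \Ext^s_{\Lambda[C_2]}(\Lambda_u,\Lambda_u) = H^s(C_2;\Lambda_1) = \mb Z/2 \quad\text{for all } s > 0,
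  \]
  and so $\Lambda_u$ is not in this subcategory.
\end{proof}

\begin{rmk}
  For this $E$, the category $\hSyn_E$ \emph{is} cellular. The skeleta of a finite spectrum filter its homology by subquotients of shifts of $E_*$. These are shifts of the comodules $E_*/2^j$, which have periodic resolutions by copies of $E_*$. Hypercomplete counterexamples thus need a different obstruction.
\end{rmk}

\section{Parity}

A \emph{parity} on $E$ is a splitting $E = E^+ \oplus E^-$ which makes $E$ a $\mb Z/2$-graded ring spectrum. This grading is independent of the one on homotopy groups.

\begin{lem}
  \label{lem:parity}
  Suppose that $E$ has a parity such that $E^-_*$ generates a proper ideal $J \subset E_*$. Suppose also that, for some finite $X$, the module $E_*X$ has a nonempty basis contained in $E^-_*X$. Then neither $\Syn_E$ nor $\hSyn_E$ is cellular.
\end{lem}

\begin{proof}
  As in Section~\ref{sec:ku}, the projections onto $E^\pm$ act on comodules, making each of them naturally a $\mb Z/2$-graded module over $E_*^+ \oplus E_*^-$. The ring $E_*/J$ has trivial minus part. The functor on $\mc D$ given by
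  \[
    M \mapsto \bigl(E_*/J \otimes^{\mb L}_{E_*} M\bigr)^-
  \]
  is exact and preserves sums. It vanishes on the shifts of $E_*$ but not on $E_*X$, so Proposition~\ref{prop:reduction} gives the result.
\end{proof}

From now on $L$ denotes $E(1)$-localization at a prime $p$. This is a finite localization \cite[\S4]{bousfield79}, \cite{miller}. In particular it is smashing, and for finite $X$ the spectrum $LX$ is a filtered colimit of finite spectra $X'$ with $LX' \simeq LX$. We record two consequences.

\begin{lem}
  \label{lem:adams}
  The class of spectra $LX$ with $X$ finite is closed under cofibers and extensions. If a homotopy commutative ring spectrum $E$ is a sequential colimit of spectra $LX_j$, with each $X_j$ finite and $E$-projective, then $E$ is of Adams type.
\end{lem}

\begin{proof}
  A map from a finite spectrum $Y$ to $LX$ factors through some $X'$ as above. So every map $LY \to LX$ is the localization of a map of finite spectra, which proves the first claim. Likewise, every map $Y \to E$ factors through a finite $X'$ with $LX' \simeq LX_j$ for some $j$. As $E$ is local, $E_*X' \cong E_*X_j$ is projective.
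\end{proof}

\section{The question mark complex}

In this section $p = 2$. Recall that a lift $\tilde\eta \in \pi_2(\mb S/2)$ of $\eta$ generates both $KO_2(\mb S/2) = \mb Z/4$ and $KU_2(\mb S/2) = \mb Z/2$. Let
\[
  Q = \Sigma^{-3}(\mb S/2 \cup_{\tilde\eta} e^3).
\]
Projection to the top cell identifies $KU_*Q$ with $2KU_*$, while the image of $KO_0Q$ is $4KO_0$. The first fact makes $\mb S \to DQ \wedge Q$ a $KU$-equivalence, and hence a $KO$-equivalence. So $LQ$ is an invertible local spectrum and $KO \wedge Q$ is an invertible $KO$-module. The second fact shows that $KO_0Q \to KU_0Q$ is not onto. Since $Q$ is rationally $S^0$, and $\Pic(KO) = \mb Z/8$ is generated by $\Sigma KO$ \cite{gl,ms}, we recover the well-known equivalence
\[
  KO \wedge Q \simeq \Sigma^4KO.
\]

To assemble the powers of $LQ$ into an $\mb E_\infty$-ring, we use the classical description of quaternionic $K$-theory as a twist of real $K$-theory.

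\begin{prop}
  \label{prop:strict}
  There is a map of spectra $H\mb Z \to \pic(L\Sp)$ which sends $1$ to the class of $LQ$.
\end{prop}

\begin{proof}
  Let $K = KU^\wedge_2$. By Snaith's theorem \cite{snaith}, $K$ is the completion of the $\mb E_\infty$-ring $\mb S_{(2)}[K(\mb Z_{(2)},2)][\beta^{-1}]$. This description gives an action of the discrete group
  \[
    G = \{\pm 1\} \times 3^{\mb Z} \subset \mb Z_{(2)}^\times
  \]
  on $K$ by Adams operations, with $K^{hG} \simeq L_{K(1)}\mb S$. It also gives an equivariant map $\iota\colon \Sigma^3H\mb Z_{(2)}(1) \to \pic(K)$, where the twist indicates that $G$ acts by multiplication. Put $\mc C = \Mod(K)^{hG}$, so that $\pic(\mc C) = \tau_{\geq 0}\pic(K)^{hG}$.

  Since $G = C_2 \times \mb Z$, the generator of $H^3(C_2;\mb Z_{(2)}(1)) = \mb Z/2$ extends to a class in $H^3(G;\mb Z_{(2)}(1))$. The source of $\iota^{hG}$ is an $H\mb Z$-module, so this class determines a map
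  \[
    f\colon H\mb Z \to \pic(\mc C).
  \]
  We claim that $M = f(1)$ is equivalent to $K \wedge Q$.

  In the descent spectral sequence for $\Pic(KO)$, the group $H^3(C_2;\pi_3\pic(KU)) = \mb Z/2$ survives and detects $\Sigma^4KO$ \cite[\S7.1]{ms}. The integral version $\Sigma^3H\mb Z(1) \to \pic(KU)$ of $\iota$ is $C_2$-equivariant and an isomorphism on $\pi_3$. It therefore takes the generator of $H^3(C_2;\mb Z(1))$ to the element $\Sigma^4KO$ of order two. By base change, $M$ and $K \wedge Q$ are equivalent in $\Mod(K)^{hC_2}$.

  Thus $N = M^{-1} \otimes (K \wedge Q)$ is the unit of $\Mod(K)^{hC_2}$ with some $\mb Z$-equivariant structure. Such a structure is determined by an element of $(\pi_0K^{hC_2})^\times = \mb Z_2^\times$, namely the scalar by which $3 \in G$ acts on $\pi_0N$. The group $G$ acts trivially on $\pi_0M$ because the source of $\iota$ is $2$-connected. It acts trivially on $K_0Q$ because this group embeds in $K_0S^0$. So $N$ is the unit, as claimed.

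  It remains to lift $f$ along the map $\pic(L\Sp) \to \pic(\mc C)$ induced by smashing with $K$. Pull back these two spectra along the homomorphisms from $\mb Z$ to their groups $\pi_0$ which pick out $LQ$ and $M$. We get a map $\mf a \to \mf b$ of connective spectra with $\pi_0 = \mb Z$, and $f$ lifts to a map $H\mb Z \to \mf b$ which is the identity on $\pi_0$. The rational homotopy of $L_{K(1)}\mb S$ is $\mb Q_2$ in degrees $0$ and $-1$ and is zero otherwise. By the arithmetic square, $L\mb S \to L_{K(1)}\mb S$ is therefore injective on $\pi_0$ and bijective in positive degrees. Hence the cofiber of $\mf a \to \mf b$ is $\Sigma HA$ for an abelian group $A$. Since $[H\mb Z,\Sigma HA] = 0$, the lift to $\mf a$ exists.
\end{proof}

\begin{cor}
  \label{cor:two}
  The spectrum $E = \bigoplus_{n \in \mb Z}(LQ)^{\wedge n}$ is an $\mb E_\infty$-ring of Adams type, and neither $\Syn_E$ nor $\hSyn_E$ is cellular.
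\end{cor}

\begin{proof}
  Proposition~\ref{prop:strict} gives a symmetric monoidal functor from the discrete group $\mb Z$ to $L\Sp$, whose colimit $E$ is a $\mb Z$-graded $\mb E_\infty$-ring. Write $Q^n$ for the $n$th smash power of $Q$, using $DQ$ when $n < 0$. Then $E_*Q^n$ is free on one generator, which comes from the summand $LQ^{-n}$ of $E$. So $E$ is of Adams type by Lemma~\ref{lem:adams}.

  Reducing the grading mod $2$ gives a parity for which the generator of $E_*Q$ lies in $E^-_*Q$. If $n$ is odd, then $KO \wedge Q^n \simeq \Sigma^4KO$. The Hurewicz map $\pi_*LQ^n \to (KU_{(2)})_*Q^n$ vanishes in nonzero degrees, where its source is torsion. In degree zero it factors through $(KO_{(2)})_0Q^n$, and so its image is divisible by $2$. Hence $E^-_*$ maps to zero in the nonzero ring $(KU_*E)/2$, and Lemma~\ref{lem:parity} applies.
\end{proof}

\begin{rmk}
  \label{rmk:bvn}
  The argument for Morava $E$-theory in the May 2025 version of \cite{bvn} uses little beyond the fact that $E_*$ is local, and so it may appear to conflict with Proposition~\ref{prop:ku}. However, it applies a Nakayama lemma for $E$-projective spectra to a skeleton, which need not be $E$-projective. For example, $\Sigma^{-3}\mb S/2 \to Q$ is onto in $K(1)$-homology but zero in $KU^\wedge_2$-homology. The theorem stated there follows from Corollary~\ref{cor:landweber}, which does not use this step.
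\end{rmk}

\section{Odd primes}

Let $p$ be odd, let $q = 2p-2$, and write $E(1)_* = \mb Z_{(p)}[v^{\pm 1}]$. Bousfield showed that every $E(1)_*E(1)$-comodule is the homology of a local spectrum and has injective dimension at most two, and that for local spectra there is a convergent spectral sequence
\[
  \Ext^{s,t}(E(1)_*X,E(1)_*Y) \Rightarrow [X,Y]_{t-s}
\]
\cite[\S\S7--10]{bousfield85}. If both comodules are concentrated in degrees divisible by $q$, the terms vanish unless $q$ divides $t$. As $q \geq 4$, it follows that $E(1)_*$ is an equivalence from the homotopy category of local spectra with homology in these degrees to the category of comodules in these degrees. On objects with free homology it takes smash products to tensor products.

Consider the graded Hopf algebra of functions on $SL_2$,
\[
  \mc O = \mb Z_{(p)}[a,b,c,d]/(ad-bc-1), \qquad |a| = |d| = 0,\quad |b| = q,\quad |c| = -q.
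\]
It is a representation of $SL_2$ by right translation. The upper triangular unipotent subgroup $\mb G_a$, with coordinate $t$ of degree $q$, fixes $a$ and $c$ and acts on the other generators by
\[
  b \mapsto b + ta, \qquad d \mapsto d + tc.
\]
The element $t_1 \in E(1)_qE(1)$ satisfies $\Delta t_1 = t_1 \otimes 1 + 1 \otimes t_1$ and $\eta_Rv = v + pt_1$. Let $W$ be a graded representation of $SL_2$ which is free over $\mb Z_{(p)}$ and concentrated in degrees divisible by $q$. Restricting to $\mb G_a$ and setting $t = t_1$ makes $E(1)_* \otimes W$ a comodule, and we write $T(W)$ for the corresponding local spectrum. The functor $T$ is symmetric monoidal with values in the homotopy category, so $T(\mc O)$ is a homotopy commutative ring spectrum.

\begin{prop}
  \label{prop:odd}
  The ring spectrum $E = T(\mc O)$ is of Adams type, and neither $\Syn_E$ nor $\hSyn_E$ is cellular.
\end{prop}

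\begin{proof}
  Suppose that $W$ has finite rank. Filtering by degree shows that $E(1)_* \otimes W$ is an iterated extension of shifts of $E(1)_*$. By Lemma~\ref{lem:adams}, $T(W) \simeq LX_W$ for a finite spectrum $X_W$. As $w$ ranges over a homogeneous basis of $W$, the functions $g \mapsto g^{-1}w$ form an invariant basis of the $\mc O$-module $\mc O \otimes W$. They are realized by maps from spheres to $E \wedge X_W \simeq T(\mc O \otimes W)$, which exhibit it as a free $E$-module. Now $\mc O$ is the union of the finite rank subrepresentations spanned by monomials of bounded length. Thus $E$ is a sequential colimit of spectra $LX_W$, and it is of Adams type by Lemma~\ref{lem:adams}.

  Splitting $\mc O$ into the spans $\mc O^+$ and $\mc O^-$ of the monomials of even and odd length gives a parity on $E$. If $W$ is the span of $a$ and $b$, the invariant basis is
  \[
    d \otimes a - c \otimes b, \qquad a \otimes b - b \otimes a.
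  \]
  These elements lie in $\mc O^- \otimes W$, so $E_*X_W$ has a basis in $E^-_*X_W$. By Lemma~\ref{lem:parity}, it remains to show that $E^-_*$ generates a proper ideal.

  The Hurewicz map takes $E_*$ to the ring of primitives in $B = E(1)_*E = \mc O[v^{\pm 1}]$. The elements $a$, $c$, $b' = pb + va$ and $d' = pd + vc$ are primitive, and they define a map
  \[
    C = \mb Z_{(p)}[a,b',c,d']/(ad' - b'c - p) \to B.
  \]
  We claim that this identifies $C$ with the primitives. Both rings are torsion-free, and $B[1/p] = C[1/p][v^{\pm 1}]$ has primitives $C[1/p]$. Modulo $p$ the map is
  \[
    (a,b',c,d') \mapsto (a,va,c,vc).
  \]
  Since $a$, $c$ and $v$ are algebraically independent in $B/p$, the relations among these four elements are generated by $ad' - b'c$. So $C/p \to B/p$ is injective. Hence $C[1/p] \cap B = C$, which proves the claim.

  Sending all four generators to zero defines a ring map $C \to \mb F_p$. The generators lie in the minus part of $B$, so the composite $E_* \to C \to \mb F_p$ vanishes on $E^-_*$.
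\end{proof}

\section{Cellularity of synthetic spectra}

We can now assemble the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
  By Proposition~\ref{prop:reduction}, we must show that $E_*X$ is cellular for each finite $E$-projective $X$. Case (1) follows from Propositions~\ref{prop:ordinary} and~\ref{prop:bounded}, and case (4) from Corollary~\ref{cor:landweber} and Proposition~\ref{prop:ko}.

  In cases (2) and (3), $E$ is complex orientable, by Lemma~\ref{lem:orientable} or by assumption. The hypotheses pass to the factors in Lemma~\ref{lem:split}, so we may replace $E$ by a nonzero factor. If $E_* \otimes \mb Q \neq 0$, Proposition~\ref{prop:noetherian}(1) applies. This is the only possibility when there are no nonzero idempotents of finite order. Otherwise, some prime $p$ is nilpotent in $E_0$.

  If $E_*$ is reduced, so is $\Gamma = E_*BP$. Then either all of the $v_n$ vanish in $\Gamma$ or the first nonzero one is not nilpotent, and Proposition~\ref{prop:noetherian} covers both cases.

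  If $E$ is an $\mb E_\infty$-ring, choose a map of ring spectra $BP \to E$. The Hurewicz image of $v_n$ in $H_*(BP;\mb Z)$ is divisible by $p$, so its image in $H_*(E;\mb Z)$ is nilpotent. The kernel of the integral Hurewicz map of an $\mb E_\infty$-ring consists of nilpotent elements \cite{mnn}, and so each $v_n$ is nilpotent in $E_*$. Because the ideals $I_n$ are invariant, each $v_n$ is also nilpotent in $\Gamma$. Thus Proposition~\ref{prop:noetherian}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
  For $k \geq 5$, the spectrum $\mb S/2^k$ admits an $\mb E_2$-ring structure \cite[1.2]{burklund}. Part (1) then follows from Propositions~\ref{prop:ku} and~\ref{prop:reduction}. Part (2) is Corollary~\ref{cor:two} at $p = 2$ and Proposition~\ref{prop:odd} at odd primes.
\end{proof}

\begin{cor}
  Consider the functor $Y \mapsto \map(S^{0,\bullet},Y)$ from $\Syn_E$ to modules over the filtered ring spectrum $\map(S^{0,\bullet},S^{0,0})$. It is an equivalence for the spectra of Theorem~\ref{thm:yes}, and it fails to be conservative for those of Theorem~\ref{thm:no}.
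\end{cor}

\begin{proof}
  The functor is conservative exactly when $\Syn_E$ is cellular. In that case it is an equivalence by the filtered Schwede--Shipley theorem; see \cite[\S6]{lawson} and \cite[\S2]{bvn}.
\end{proof}

\end{document}
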